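# A short proof that Frobenius algebras form a Hopf category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Großkopf and Vercruysse showed that the universal measuring coalgebras between Frobenius algebras form a Hopf category with bijective antipode. We give a short proof from the universal property alone. Convolution inversion matches the measurings $A\to B$ by a coalgebra with the measurings $B\to A$ by its co-opposite. The antipode is therefore the canonical isomorphism between two solutions of one universal problem. A coideal argument then gives the antipode identities, and also repairs a gap in the original proof. The same method treats comeasurings and characterizes the classes of $\Omega$-algebras that give Hopf categories.

## 1. Introduction

Let $k$ be a field. For Frobenius $k$-algebras $A$ and $B$, let $\mathcal C(A,B)$ be the universal measuring coalgebra. These coalgebras are the hom-spaces of a category enriched in coalgebras. We write its composition as juxtaposition and its identities as $j_A$. The definitions are recalled in §2.

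**Theorem 1** (Großkopf–Vercruysse [GV, Theorem 3.2 and Corollary 3.3]). *For all Frobenius algebras $A,B$ there is a coalgebra isomorphism $S:\mathcal C(A,B)^{\rm cop}\to\mathcal C(B,A)$ such that*
$$S(p_1)\,p_2=\varepsilon(p)j_A,\qquad p_1\,S(p_2)=\varepsilon(p)j_B\qquad\text{for all }p\in\mathcal C(A,B).$$
*If $A$ and $B$ are symmetric, then $S\circ S=\mathrm{id}$.*

Thus every class of Frobenius algebras forms a Hopf category, in the sense of [BCV], with bijective antipode. In particular, $\mathcal C(A,A)$ is a Hopf algebra with bijective antipode.

### Previous work

The only proof of Theorem 1 that I know of is the one in [GV]. It gives formulas for the actions of $S$ and $S^{-1}$ and verifies the four measuring axioms for each, by calculating with Casimir elements. It also checks the antipode identities and that the two maps are mutually inverse. All of this is repeated for comeasuring algebras [GV, Theorem 3.5].

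On the comeasuring side there are earlier related results.

* Dubois-Violette and Launer [DL] constructed the Hopf algebra of a nondegenerate bilinear form. A version for two forms is in [B2, §3].
* Wang [W] constructed quantum automorphism groups of finite-dimensional C\*-algebras with a faithful state, and Bichon [B1] treated Frobenius algebras over a field. Mrozinski [M] built a many-object version in the semisimple case.
* Extending Ulbrich [U], Bichon [B2, Proposition 1.5] constructed an antipode between the coends of two monoidal functors from a rigid category to finite-dimensional vector spaces.

The last result suggests a Tannakian route to Theorem 1. One would construct the free monoidal category on a Frobenius monoid, identify its coends with the comeasuring algebras, prove bijectivity, and identify $\mathcal C(A,B)$ with a finite dual.

### What is new

The contribution is the proof in §3. It needs neither the eight verifications of measuring axioms in [GV] nor the check that two maps are mutually inverse. It uses no reconstruction theory, no finite duals and no lemma of [GV]. The Frobenius axioms enter only through identity (1) below.

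The proof also avoids [GV, Lemma 2.13], which is used there to obtain the antipode identities and is false as stated. A counterexample is given at the end of §3.

The ingredients are elementary. The calculation in Step 1 is the classical proof that Frobenius morphisms are invertible, with a parameter added. It also occurs in [GV], but only after $S$ has been constructed. Putting it first is what removes the other calculations. Step 2 is the rule $(xy)^{-1}=y^{-1}x^{-1}$, in the spirit of the textbook proof that antipodes reverse products [S]. Invertibility is used for a similar purpose, for one bilinear form, in [F, §2]. Step 4 dualizes the usual practice of checking an antipode on generators.

Sections 4 and 5 are not needed for Theorem 1. They apply the same argument to comeasurings, to arbitrary $\Omega$-algebras and to other base categories.

## 2. Definitions

For a coalgebra $P$ we write $\delta(p)=p_1\otimes p_2$, with summation understood, and $\varepsilon$ for the counit.

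**Frobenius algebras.** A Frobenius algebra is an algebra $(A,\mu,\eta)$ with a coalgebra structure $(\Delta,\nu)$ such that $\Delta(ab)=(a\otimes1)\Delta(b)=\Delta(a)(1\otimes b)$. Put
$$\langle a,b\rangle=\nu(ab),\qquad e_A=e_A^1\otimes e_A^2=\Delta(1).$$
Since $\Delta(a)=ae_A^1\otimes e_A^2=e_A^1\otimes e_A^2a$, the counit axiom says that
$$\langle a,e_A^1\rangle\, e_A^2=a=e_A^1\,\langle e_A^2,a\rangle. \tag{1}$$
We call $A$ *symmetric* if its pairing is symmetric.

**Convolution.** A *$P$-map* $f:V\to W$ between vector spaces is a linear map $P\to\operatorname{Hom}(V,W)$. The $P$-maps form a category under
$$(g*f)(p)=g(p_1)\circ f(p_2).$$
An ordinary linear map $h$ is regarded as the $P$-map $p\mapsto\varepsilon(p)h$. Inverses of $P$-maps are always taken in this category. Define $P$-maps $V^{\otimes n}\to W^{\otimes n}$ by
$$f^{(n)}(p)=f(p_1)\otimes\cdots\otimes f(p_n),\qquad f^{[n]}(p)=f(p_n)\otimes\cdots\otimes f(p_1).$$
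For $n=0$, both are $\varepsilon$.

**Measurings.** A $P$-map $f:A\to B$ between Frobenius algebras is a *measuring* if
$$f^{(t)}*\omega_A=\omega_B*f^{(s)} \tag{2}$$
for each operation $\omega\in\{\mu,\eta,\Delta,\nu\}$, where $\omega_A:A^{\otimes s}\to A^{\otimes t}$. These are the four axioms of [GV, Definition 3.1]. We call $f$ an *anti-measuring* if (2) holds with square brackets. An anti-measuring by $P$ is the same thing as a measuring by $P^{\rm cop}$.

The coalgebra $\mathcal C(A,B)$ and its measuring $\pi$ are defined by the following property.

> **(U)** Every measuring $A\to B$ by a coalgebra $P$ equals $\pi\theta$ for a unique coalgebra map $\theta:P\to\mathcal C(A,B)$.

Its existence is standard ([S], [AGV, Theorem 3.10]). In the cofree coalgebra on $\operatorname{Hom}(A,B)$, take the sum of all subcoalgebras on which the canonical projection is a measuring.

The map $q\otimes p\mapsto\pi(q)\pi(p)$ is a measuring by $\mathcal C(B,C)\otimes\mathcal C(A,B)$, because its $n$-th power is $q\otimes p\mapsto\pi^{(n)}(q)\pi^{(n)}(p)$. Also, $\mathrm{id}_A$ is a measuring by $k$. So (U) defines coalgebra maps $q\otimes p\mapsto qp$ and grouplike elements $j_A$ with
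$$\pi(qp)=\pi(q)\pi(p),\qquad \pi(j_A)=\mathrm{id}_A. \tag{3}$$
Uniqueness in (U) makes this composition associative and unital.

## 3. Proof of Theorem 1

### Step 1. Measurings and anti-measurings are invertible

Let $f:A\to B$ be a measuring. By (2) it respects the composites $\nu\mu$ and $\Delta\eta$, that is,
$$\langle f(p_1)a,\,f(p_2)a'\rangle=\varepsilon(p)\langle a,a'\rangle,\qquad f(p_1)e_A^1\otimes f(p_2)e_A^2=\varepsilon(p)e_B. \tag{4}$$
Put $g(p)b=e_A^1\langle f(p)e_A^2,b\rangle$. By (4) and (1),
$$g(p_1)f(p_2)a=e_A^1\,\langle f(p_1)e_A^2,\,f(p_2)a\rangle=\varepsilon(p)a,$$
$$f(p_1)g(p_2)b=f(p_1)e_A^1\,\langle f(p_2)e_A^2,\,b\rangle=\varepsilon(p)b.$$
Hence $g=f^{-1}$.

This argument used only (1) and (4). An anti-measuring satisfies (4) for the flipped pairings $(a,a')\mapsto\langle a',a\rangle$ and the flipped tensors $e^2\otimes e^1$. These again satisfy (1), so anti-measurings are invertible too.

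### Step 2. An invertible $P$-map $f$ is a measuring if and only if $g=f^{-1}$ is an anti-measuring

Inversion reverses products. Hence the inverse of $f^{(2)}=(f\otimes\mathrm{id})*(\mathrm{id}\otimes f)$ is
$$(\mathrm{id}\otimes g)*(g\otimes\mathrm{id})=g^{[2]}.$$
In the same way, the inverse of $f^{(n)}$ is $g^{[n]}$ for every $n$. Therefore
$$f^{(t)}*\omega_A=\omega_B*f^{(s)}\iff \omega_A*g^{[s]}=g^{[t]}*\omega_B .$$

### Step 3. The isomorphism $S$

By Steps 1 and 2, for every coalgebra $P$, inversion is a bijection
$$\{\text{measurings }A\to B\text{ by }P\}\;\longrightarrow\;\{\text{measurings }B\to A\text{ by }P^{\rm cop}\}.$$
Let $\bar\pi$ be the convolution inverse of $\pi$. For a coalgebra map $\theta:P\to\mathcal C(A,B)$, the inverse of $\pi\theta$ is $\bar\pi\theta$. So every measuring $B\to A$ by $P^{\rm cop}$ equals $\bar\pi\theta$ for a unique such $\theta$.

This says that $(\mathcal C(A,B)^{\rm cop},\bar\pi)$ has the universal property that defines $\mathcal C(B,A)$. Hence there is a coalgebra **isomorphism**
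$$S:\mathcal C(A,B)^{\rm cop}\to\mathcal C(B,A)\qquad\text{with}\qquad\pi S=\bar\pi. \tag{5}$$

### Step 4. The antipode identities

First, *a coideal $I$ of $\mathcal C=\mathcal C(A,A)$ with $\pi(I)=0$ is zero.* Indeed, let $\kappa:\mathcal C\to\mathcal C/I$ be the quotient map. Then $\pi$ descends to a measuring by $\mathcal C/I$. So (U) gives a coalgebra map $r:\mathcal C/I\to\mathcal C$ with $\pi r\kappa=\pi$. Uniqueness in (U) forces $r\kappa=\mathrm{id}$, whence $I=0$.

Now put
$$D(p)=S(p_1)p_2-\varepsilon(p)j_A,\qquad D'(p)=p_1S(p_2)-\varepsilon(p)j_B.$$
By (3) and (5), $\pi D=0$ and $\pi D'=0$. Composition is a coalgebra map and $S$ is an anti-coalgebra map. Hence $\varepsilon D=0$, $\varepsilon D'=0$, and
$$\begin{aligned}
\delta D(p)&=S(p_2)p_3\otimes S(p_1)p_4-\varepsilon(p)j_A\otimes j_A
&&=D(p_2)\otimes S(p_1)p_3+j_A\otimes D(p),\\
\delta D'(p)&=p_1S(p_4)\otimes p_2S(p_3)-\varepsilon(p)j_B\otimes j_B
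&&=p_1S(p_3)\otimes D'(p_2)+D'(p)\otimes j_B.
\end{aligned}$$
So the images of $D$ and $D'$ are coideals of $\mathcal C(A,A)$ and $\mathcal C(B,B)$ killed by $\pi$. Therefore $D=0$ and $D'=0$, as required.

### The symmetric case

By (5), the formula in Step 1, and (1),
$$\langle a,\pi(Sp)b\rangle=\langle\pi(p)a,b\rangle .$$
Thus $\pi(Sp)$ is the adjoint of $\pi(p)$. For symmetric nondegenerate pairings, taking the adjoint twice is the identity. So the coalgebra endomorphism $S\circ S$ of $\mathcal C(A,B)$ satisfies $\pi SS=\pi$, and (U) gives $S\circ S=\mathrm{id}$. ∎

### Remark: the gap that Step 4 fills

Lemma 2.13 of [GV] asserts that a linear map into $\mathcal C(A,B)$ equals a given coalgebra map as soon as the two agree after composing with $\pi$. Here is a counterexample.

Let $A=k^3$, with primitive idempotents $x_i$, and put $\Delta(x_i)=x_i\otimes x_i$ and $\nu(x_i)=1$. The six permutations of the $x_i$ are Frobenius automorphisms. They give six distinct, hence linearly independent, grouplike elements $g_\sigma\in\mathcal C(A,A)$. So $z=\sum_\sigma\operatorname{sgn}(\sigma)g_\sigma$ is nonzero. But $\pi(z)=0$, since the even and the odd permutation matrices each sum to the all-ones matrix. The two maps $k\to\mathcal C(A,A)$ given by $1\mapsto j_A$ and $1\mapsto j_A+z$ contradict the lemma.

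Thus $\pi D=0$ does not by itself give $D=0$. (The original proof can also be repaired by passing through comeasurings and finite duals, as in [GV, §4.1].)

## 4. Comeasurings

Fix bases $(a_j)$ of $A$ and $(b_i)$ of $B$; they are finite by (1). For an algebra $Q$, a linear map $A\to B\otimes Q$, $a_j\mapsto\sum_i b_i\otimes u_{ij}$, is a matrix $u$ over $Q$. Let $u^{(n)}$ be the matrix with entries $u_{i_1j_1}\cdots u_{i_nj_n}$. Then $u$ is a *comeasuring* if
$$u^{(t)}\omega_A=\omega_Bu^{(s)}$$
for each of the four operations. Reversing the order of the factors defines $u^{[n]}$ and gives the comeasurings over $Q^{\rm op}$.

The universal comeasuring algebra $\mathcal A(A,B)$ is generated by the entries of a matrix $u^{BA}$, subject to these equations. The cocompositions and counits are the algebra maps given by
$$u^{CA}_{ij}\mapsto\sum_l u^{CB}_{il}\otimes u^{BA}_{lj},\qquad \varepsilon(u^{AA}_{ij})=\delta_{ij}.$$

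**Theorem 2** ([GV, Theorem 3.5]). *There are algebra isomorphisms $S:\mathcal A(B,A)\to\mathcal A(A,B)^{\rm op}$ such that*
$$S(x_1)x_2=\varepsilon(x)1,\qquad x_1S(x_2)=\varepsilon(x)1$$
*for every $x\in\mathcal A(A,A)$ with cocomposition $x_1\otimes x_2\in\mathcal A(B,A)\otimes\mathcal A(A,B)$. If $A$ and $B$ are symmetric, then $S\circ S=\mathrm{id}$.*

*Proof.* We follow §3, with matrix multiplication in place of convolution. Let $E$ and $F$ be the Gram matrices of the pairings of $A$ and $B$. By (1), the coefficient matrices of $e_A$ and $e_B$ are $E^{-1}$ and $F^{-1}$. A comeasuring $u$ respects $\nu\mu$ and $\Delta\eta$, so
$$u^{\mathsf T}Fu=E,\qquad uE^{-1}u^{\mathsf T}=F^{-1}.$$
Hence $u$ has the two-sided inverse $E^{-1}u^{\mathsf T}F$. A comeasuring over $Q^{\rm op}$ satisfies the same equations over $Q$ with $E$ and $F$ transposed, so it too is invertible over $Q$.

Step 2 holds word for word for matrices. So inversion is a bijection, natural in $Q$, from comeasurings $A\to B$ over $Q$ to comeasurings $B\to A$ over $Q^{\rm op}$. As in Step 3, this gives an isomorphism $S$ with $S(u^{AB})=(u^{BA})^{-1}$.

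By this formula, the two antipode identities hold on the generators $u^{AA}_{ij}$. They hold for $1$, and they pass to products because $S$ reverses products. So they hold everywhere.

Finally, $SS(u^{BA})=F^{-1}F^{\mathsf T}u^{BA}(E^{\mathsf T})^{-1}E$. This equals $u^{BA}$ when $E$ and $F$ are symmetric. ∎

## 5. Two extensions

### Other algebraic structures

An *$\Omega$-algebra* is a vector space $A$, of any dimension, with operations $\omega_A:A^{\otimes s(\omega)}\to A^{\otimes t(\omega)}$ indexed by a set $\Omega$. The definitions of measurings and of $\mathcal C(A,B)$ in §2 apply unchanged. The third question in [GV, §6.1] asks when the resulting category is Hopf. Our proof gives the following criterion.

**Theorem 3.** *The universal measuring coalgebras of a class of $\Omega$-algebras form a Hopf category if and only if every measuring between members of the class is convolution invertible. In that case the antipode is bijective if and only if every anti-measuring between members of the class is also convolution invertible.*

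*Proof.* If $S$ is an antipode, then $\pi S$ is inverse to $\pi$ by (3). So every measuring $\pi\theta$ has the inverse $\pi S\theta$.

Conversely, suppose that measurings are invertible. By Step 2, $\bar\pi$ is an anti-measuring. So (U) gives a coalgebra map $S:\mathcal C(A,B)^{\rm cop}\to\mathcal C(B,A)$ with $\pi S=\bar\pi$. Step 4 uses neither the bijectivity of $S$ nor the Frobenius structure, so $S$ is the antipode.

If anti-measurings are also invertible, Step 3 shows that $S$ is bijective. Conversely, if $S$ is bijective, then by (U) every anti-measuring $B\to A$ by $P$ equals $\pi S\theta$ for a coalgebra map $\theta:P\to\mathcal C(A,B)$. It is then the inverse of $\pi\theta$. ∎

By Step 1, both conditions hold whenever $\Omega$ includes a pairing and a tensor that satisfy (1) in every member of the class, whatever the other operations are. This confirms, in a precise form, the expectation in [GV, §6.1] that "self-dual" structures give Hopf categories.

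### Other base categories

The results of [GV] are proved over a field, with a remark that they extend to symmetric monoidal categories in which the universal objects exist. We prove such an extension under one further hypothesis, which holds in the examples named there.

**Theorem 4.** *Theorem 1 holds in every symmetric monoidal category $\mathcal V$ with coequalizers, for any class of Frobenius monoids whose universal measuring comonoids exist.*

*Proof.* Read a $P$-map as a morphism $P\otimes V\to W$. Steps 1–3 and the symmetric case use only composition, tensor products and the symmetry, so they hold in $\mathcal V$.

In Step 4, let $\kappa:\mathcal C(A,A)\to K$ be the coequalizer of $T(p)=S(p_1)p_2$ and $j_A\varepsilon$. We have $\varepsilon T=\varepsilon$ and $\delta T(p)=T(p_2)\otimes S(p_1)p_3$. Using $\kappa T=\kappa j_A\varepsilon$ twice gives
$$(\kappa\otimes\kappa)\delta T=\kappa j_A\otimes\kappa T=(\kappa\otimes\kappa)\delta j_A\varepsilon .$$
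So $\delta$ and $\varepsilon$ descend to $K$. Since $\kappa$ is an epimorphism, they make $K$ a comonoid.

By (1), $A$ is self-dual, so the functors $-\otimes A^{\otimes n}$ preserve coequalizers. As $\pi T=\pi j_A\varepsilon$, it follows that $\pi$ descends to a measuring by $K$. Then (U) gives $r$ with $r\kappa=\mathrm{id}$, and therefore $T=j_A\varepsilon$.

The same argument applies to $T'(p)=p_1S(p_2)$, using $\delta T'(p)=p_1S(p_3)\otimes T'(p_2)$. ∎
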